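\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem*{question*}{Question}
\newtheorem*{claim*}{Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\tors}{\operatorname{\mathsf{tors}}}
\newcommand{\Wall}{\operatorname{Wall}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}

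\begin{document}
\title{From lattice quotients of Weyl groups to algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 16G20; Secondary 06B10, 20F55.}
\keywords{preprojective algebra, support $\tau$-tilting poset, weak order, lattice congruence, brick.}

\begin{abstract}
This paper concerns the lattice quotients of a simply-laced Weyl group which come from
factor algebras of the preprojective algebra. Such algebraic quotients are Hasse-regular, and
Demonet, Iyama, Reading, Reiten and Thomas proved the converse in type $A$.
We show that the converse holds exactly in types $A_n$ and $D_4$.
In type $D_n$ we classify both kinds of quotients. The Hasse-regular ones correspond to the
order ideals of an explicit poset, and the algebraic ones are singled out by a condition on paths.
There are at least $2^{2^{n-2}}$ of the former and at most $2^{4n^2}$ of the latter.
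\end{abstract}
\maketitle

\section{Introduction}
Mizuno proved that the support $\tau$-tilting poset \cite{AIR} of the preprojective algebra $\Pi$
of a simply-laced Dynkin diagram is the weak order on the Weyl group $W$ \cite{M}.
Being finite, this poset is also the lattice $\tors\Pi$ of all torsion classes.
Demonet, Iyama, Reading, Reiten and Thomas \cite{DIRRT} attached a lattice quotient of $W$
to each two-sided ideal $I$ of $\Pi$:
\begin{itemize}
\item The map $\mathcal{T}\mapsto\mathcal{T}\cap\mod\Pi/I$ is a surjective lattice homomorphism
$W\to\tors\Pi/I$. Its kernel $\Theta_I$ is called an {\bf algebraic congruence}.
\item The quotient $W/\Theta_I$ is {\bf Hasse-regular}, that is, all vertices of its Hasse quiver
have the same degree.
\end{itemize}
The Tamari lattices and the other simply-laced Cambrian lattices arise in this way.

\subsection*{Notation}
We fix an algebraically closed field $K$ and a connected simply-laced Dynkin diagram with root system
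$\Phi$, Weyl group $W$ and preprojective algebra $\Pi$ over $K$.
\begin{enumerate}[1.]
\item Modules are finite dimensional right modules. The path $\alpha\beta$ is $\alpha$ followed by $\beta$,
and $e_v$ is the idempotent of a vertex $v$.
\item A {\bf brick} is a module with endomorphism algebra $K$, taken up to isomorphism.
A {\bf semibrick} is a set of bricks with no nonzero maps between distinct members.
\item Dimension vectors are regarded as elements of the root lattice. Its symmetric bilinear form is $(-,-)$.
\item A congruence $\Theta$ of $W$ {\bf contracts} an arrow of the Hasse quiver if it identifies its two ends.
We call $\Theta$ Hasse-regular if $W/\Theta$ is.
\item An {\bf order ideal} of a poset is a downward closed subset.
\end{enumerate}

\subsection*{Aim of this paper}
In type $A$ the algebraic congruences are known. In the next statement we use the labelling of arrows by bricks,
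which is recalled in Section~\ref{sec:fund}.
\begin{theorem}[{\cite[Theorems 1.13 and 1.15]{DIRRT}}]\label{typeA}
For a congruence $\Theta$ of type $A_n$, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\Theta$ is algebraic.
\item $\Theta$ is Hasse-regular.
\item $\Theta$ is the smallest congruence contracting some set of uniserial bricks.
\end{enumerate}
\end{theorem}
The equivalence of (ii) and (iii) was found independently by Hoang and M\"utze \cite{HM}.
After their Theorem~1.13, the authors of \cite{DIRRT} pose the problem of describing the algebraic quotients
in the other Dynkin types. They show that in type $D$ the lattice theoretic form of (iii) implies neither (i) nor (ii).
They leave undecided whether (ii) implies (i), and we know of no later work deciding it.
\begin{question*}
Is every Hasse-regular congruence of $W$ algebraic? If not, which ones are?
\end{question*}
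We answer the first part in all types.
\begin{maintheorem}\label{mt1}
Every Hasse-regular congruence of $W$ is algebraic if and only if $W$ is of type $A_n$ or $D_4$.
\end{maintheorem}

Our use of nonzero paths is in the spirit of Kase \cite{K}. For a large class of algebras, he reads off from small intervals
of the support $\tau$-tilting poset which paths are nonzero, and he compares algebras through a minimal
factor algebra spanned by these paths. We consider a similar reconstruction problem for a lattice which is not known
to come from an algebra. In type $D_n$ we attach to each brick $S$ the set $G(S)$ of {\bf short paths}
acting nontrivially on it. We also single out an explicit set $\T$ of {\bf test bricks}
(Definition~\ref{test}), ordered by inclusion of the sets $G(T)$.
Intervals of rank three then show that a Hasse-regular quotient is determined by its test bricks.
\begin{maintheorem}\label{mt2}
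Let $W$ be of type $D_n$. Sending $\Theta$ to the set of test bricks which it does not contract gives a bijection
from the Hasse-regular congruences of $W$ to the order ideals of $\T$.
\end{maintheorem}
An ideal of $\Pi$ can see only the paths, and not the test bricks to which they belong.
For $\calS\subset\T$ put $G(\calS):=\bigcup_{T\in\calS}G(T)$. We call $\calS$ {\bf saturated} if it contains
every $T\in\T$ with $G(T)\subset G(\calS)$.
\begin{maintheorem}\label{mt3}
Let $W$ be of type $D_n$. The congruence corresponding to an order ideal $\calS$ of $\T$ is algebraic if and only if
$\calS$ is saturated. In this case it is $\Theta_I$, where $I$ is generated by the short paths outside $G(\calS)$.
\end{maintheorem}
Together with Theorem~\ref{typeA}, this solves the problem of \cite{DIRRT} for both infinite families.
For $E_6$, $E_7$ and $E_8$ we prove Main Theorem~\ref{mt1}, but we do not list the algebraic congruences.

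The bricks of type $D$ were described in \cite{Asa}, building on \cite{IRRT}. We do not use that list,
and instead derive the few properties that we need. Coordinates for the shards of type $D$, which we use in
Section~\ref{sec:red}, also appear in \cite{P}.

\section{Fundamentals of lattice quotients of Weyl groups}\label{sec:fund}
In this section the Dynkin type is arbitrary.

\subsection{Bricks and congruences}
Each arrow of the Hasse quiver of $W\simeq\tors\Pi$ is labelled by a brick, and every brick occurs as a label.
\begin{theorem}[{\cite[Theorems 1.5, 1.6 and 1.10]{DIRRT}}]\label{labels}
\begin{enumerate}[{\rm (1)}]
\item Two arrows have the same label if and only if they are contracted by the same congruences.
Thus a congruence $\Theta$ is determined by the set $\B(\Theta)$ of bricks which it does not contract.
\item Say that $S$ {\bf forces} $S'$ if every congruence contracting $S$ contracts $S'$.
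This is the transitive closure of the following relation: $S'$ has a filtration whose factors belong to a
semibrick and include $S$. A set of bricks has the form $\B(\Theta)$ if and only if it contains
all bricks forcing one of its members.
\item $\B(\Theta_I)$ is the set of bricks annihilated by $I$. The map $W\to\tors\Pi/I$ preserves the labels of
the arrows which it does not contract.
\end{enumerate}
\end{theorem}
In particular, if $S$ forces $S'$, then $S$ is a subquotient of $S'$.
We also use Crawley-Boevey's formula \cite[Lemma 1]{CB}
\begin{equation}\label{CB}
(\dimv X,\dimv Y)=\dim\Hom(X,Y)+\dim\Hom(Y,X)-\dim\Ext^1(X,Y).
\end{equation}
It shows that the dimension vector of a brick is a positive root.
\begin{lemma}\label{cut}
Let $A\subset T$ be bricks and $B=T/A$. If $\Hom(A,B)=0$ and $\dimv B$ is a root, then $B$ is a brick,
and both $A$ and $B$ force $T$.
\end{lemma}
\begin{proof}
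We have $\Hom(B,A)=0$ because $T$ is a brick. The sum of the roots $\dimv A$ and $\dimv B$ is a root, so
\eqref{CB} gives $\dim\Ext^1(B,A)=1$. Hence an endomorphism of $B$ multiplies the class of $T$ by a scalar.
It therefore lifts to $T$ and is itself a scalar. So $\{A,B\}$ is a semibrick, and Theorem~\ref{labels}\,(2) applies.
\end{proof}

\subsection{Chambers and shards}
A {\bf weight} is a real linear form $\theta$ on the root lattice. The hyperplanes
$\beta^\perp=\{\theta\mid\theta(\beta)=0\}$, $\beta\in\Phi$, divide the space of weights into closed chambers.
We identify $W$ with the set of chambers, ordered by inclusion of the sets of positive roots which are positive on them.
For a positive root $\beta$, remove from $\beta^\perp$ every $\gamma^\perp$ such that $\gamma$ and $\beta-\gamma$ are
positive roots. The closures of the remaining components are the {\bf shards} in $\beta^\perp$.

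Write $\theta(X)=\theta(\dimv X)$. A module $X$ is {\bf $\theta$-semistable} if $\theta(X)=0$ and
$\theta(Y)\leq0$ for all submodules $Y$. These modules form an exact abelian subcategory.
Its simple objects are called {\bf $\theta$-stable}, and they are bricks \cite{King}.
Stability of $X$ is an open condition on $\theta\in(\dimv X)^\perp$.
Let $\Wall(X)$ be the set of weights for which $X$ is semistable.
\begin{theorem}[{\cite{M,BST,T}}]\label{shards}
The map $S\mapsto\Wall(S)$ is a bijection from bricks to shards. The label of the arrow between two adjacent chambers
is the unique $\theta$-stable module, for $\theta$ in the relative interior of their common facet.
\end{theorem}
\begin{theorem}[{\cite{R1,R2}}]\label{fan}
Let $\Theta$ be a congruence of $W$. Each class is an interval, and the unions of the chambers in the classes are the
maximal cones of a complete fan $\Sigma_\Theta$. Two classes are joined by an arrow if and only if their cones share a facet.
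The classes covered by a class $C$ are the classes of the elements covered by $\min C$, and dually for $\max C$.
\end{theorem}
We identify a class $C$ with its cone, and call its facets {\bf lower} or {\bf upper} accordingly.
The lower facets contain distinct facets of the chamber $\min C$. So their normals are linearly independent,
and any two of them meet in codimension two. The same holds for the upper facets.

The cones of $\Sigma_\Theta$ have a common lineality space, say of codimension $\kappa$.
We call a cone {\bf simplicial} if the normals of its facets are linearly independent.
For a maximal cone this means that it has exactly $\kappa$ facets.
The smallest class has only upper facets and is thus simplicial. Hence
\begin{equation}\label{simplicial}
\text{$\Theta$ is Hasse-regular}\iff\text{all maximal cones of $\Sigma_\Theta$ are simplicial}.
\end{equation}

For a weight $\theta$, let $\Phi_\theta$ be the set of roots on which $\theta$ vanishes.
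The chambers containing $\theta$ form an interval of $W$, isomorphic to the weak order of $\Phi_\theta$ \cite{R2}.
The restriction $\Theta_\theta$ of $\Theta$ to this interval is a congruence whose fan agrees with $\Sigma_\Theta$ near $\theta$.
Apply Theorems~\ref{labels}\,(1) and~\ref{shards} first to $\Phi_\theta$ and then to $\Phi$.
We find that all arrows of the interval crossing a given shard of $\Phi_\theta$ have the same label in $W$.
We call it the {\bf label at $\theta$} of this shard.

\section{Remarks on Hasse-regular congruences}
We keep the type arbitrary, and translate Hasse-regularity into a condition on bricks.

\subsection{Zigzags}
\begin{definition}\label{zigzag}
Suppose that $\Phi_\theta$ is of type $A_3$ with simple positive roots $\alpha,\beta,\gamma$,
where $\beta$ is the middle one. Let $\eta=\pm1$, and let $M,U,V$ be the labels at $\theta$ of the shards
\begin{align*}
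\Sigma_M&=\{\theta'\mid\theta'(\alpha+\beta+\gamma)=0,\ \eta\theta'(\alpha)\geq0,\ \eta\theta'(\gamma)\geq0\},\\
\Sigma_U&=\{\theta'\mid\theta'(\alpha+\beta)=0,\ \eta\theta'(\alpha)\geq0\},\\
\Sigma_V&=\{\theta'\mid\theta'(\beta+\gamma)=0,\ \eta\theta'(\gamma)\geq0\}
\end{align*}
of $\Phi_\theta$. We call $(M;U,V)$ a {\bf zigzag} at $\theta$, and $M$ its {\bf apex}.
\end{definition}
\begin{lemma}\label{amalgam}
In a zigzag, $U$ and $V$ are proper subquotients of $M$ which force $M$, and $\ann M=\ann U\cap\ann V$.
\end{lemma}
\begin{proof}
Let $\eta=1$. Take $\theta'\in\Sigma_M$ near $\theta$ with $\theta'(\gamma)=0<\theta'(\alpha)$.
Then $M$ is $\theta'$-semistable. It is not stable, because the shard $\Wall(M)$ does not cross $\gamma^\perp$.
The positive roots on which $\theta'$ vanishes are $\gamma$, $\alpha+\beta$ and their sum.
So $M$ has two $\theta'$-stable factors, of dimension vectors $\gamma$ and $\alpha+\beta$.
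The first is not a submodule, since $\gamma$ is positive on the relative interior of $\Sigma_M$.
Hence the second is a submodule. It remains stable on a neighbourhood of $\theta'$ in $\Sigma_U$, so it is $U$.
Thus $U\subset M$ and $U$ forces $M$. Likewise $V\subset M$ and $V$ forces $M$.

The modules $M/U$ and $M/V$ are $\theta$-semistable, and their dimension vectors $\gamma$ and $\alpha$ are simple in $\Phi_\theta$.
So they are non-isomorphic $\theta$-stable modules. Their common $\theta$-semistable quotient $M/(U+V)$ is therefore zero.
This gives the statement on annihilators.

For $\eta=-1$, the dual argument shows that $U$ and $V$ are quotients of $M$ and that $M\to U\oplus V$ is injective.
\end{proof}

\subsection{From zigzags to Hasse-regularity}
\begin{proposition}\label{criterion}
A congruence $\Theta$ is Hasse-regular if and only if, for every zigzag $(M;U,V)$, the condition
$U,V\in\B(\Theta)$ implies $M\in\B(\Theta)$.
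\end{proposition}
\begin{proof}
We begin with rank three.
\begin{claim*}
Let $\Phi_\theta$ have rank three. Then $\Theta_\theta$ is Hasse-regular if and only if the implication holds for the zigzags at $\theta$.
\end{claim*}
If $\Phi_\theta$ is reducible, there are no such zigzags. The fan of $\Theta_\theta$ is then a product of fans of rank at most two,
so it is simplicial. Let $\Phi_\theta$ be of type $A_3$. The preprojective algebra of this type has two bricks which are not uniserial.
Their walls are the shards $\Sigma_M$ for $\eta=\pm1$. The other bricks forcing such a brick are the two bricks
with walls $\Sigma_U$ and $\Sigma_V$, and the simple modules, each of which forces one of these two.
So the implication says that $\Theta_\theta$ satisfies (iii) of Theorem~\ref{typeA}. This proves the claim.

If $\Sigma_\Theta$ is simplicial, it is simplicial near every $\theta$. This gives the ``only if'' part, by \eqref{simplicial} and the claim.

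Conversely, assume the implication. Suppose that $C$ is minimal among the classes which are not simplicial.
Then $C$ has more than $\kappa$ facets, and at most $\kappa$ of them are upper. So it has a lower facet.

Suppose that there is only one. Then there are $\kappa$ upper facets. Their positive roots are negative on the chamber $\max C$
and belong to its simple system, and they span the space $E$ generated by all facet normals.
They thus form a simple system of $\Phi\cap E$. Every positive root in $E$ is a nonnegative combination of them,
and so is negative in the interior of $C$. This is false for the root of the lower facet.

Hence $C$ has two lower facets $F$ and $F'$. They are facets of smaller classes, so they are simplicial.
We work modulo the lineality space, and note that $\kappa\geq3$.
Let $\rho_1,\dots,\rho_{\kappa-2}$ be the rays of $F\cap F'$, and let $\rho$ and $\rho'$ be the remaining rays of $F$ and $F'$.
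Let $R_i$ be the face of $F\cap F'$ obtained by omitting $\rho_i$.
It has codimension three, and its span is an intersection of root hyperplanes.
So $\Phi_\theta$ has rank three for generic $\theta\in R_i$.
By the claim, $R_i$ lies in exactly one facet $F_i$ of $C$ other than $F$ and $F'$, and $F_i$ contains $\rho$ and $\rho'$.

The half-spaces of $F,F',F_1,\dots,F_{\kappa-2}$ therefore cut out the simplicial cone with rays
$\rho,\rho',\rho_1,\dots,\rho_{\kappa-2}$. This cone both contains $C$ and is contained in $C$, a contradiction.
\end{proof}

\section{Short paths and test bricks of type $D$}
In this section and the next, the type is $D_n$ with $n\geq4$, and $m:=n-2$.

\subsection{Short paths}
The vertices are $+$, $-$ and the {\bf spine} $1,\dots,m$. The letter $\sigma$ always denotes $+$ or $-$.
The arrows are
\[a_\sigma:\sigma\to1,\quad b_\sigma:1\to\sigma,\quad u_i:i\to i+1,\quad d_i:i+1\to i\qquad(1\leq i<m).\]
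Put $x_\sigma=b_\sigma a_\sigma$, $z_i=u_id_i$ for $i<m$, $z_m=0$ and $z=\sum_i z_i$.
After changing signs of arrows, the relations of $\Pi$ are
\[a_\sigma b_\sigma=0,\qquad x_++x_-=z_1,\qquad d_iu_i=z_{i+1}.\]
They imply that $z$ commutes with every $u_i$ and $d_i$.

The {\bf short paths} are the following three families, where $i,j$ lie on the spine.
\begin{itemize}
\item $p_{vw}$, the shortest path from a vertex $v$ to a vertex $w$.
\item $q^\sigma_{ij}:=p_{i1}x_\sigma p_{1j}$.
\item $r_{vj}:=p_{vj}z_j$ and $r_{iw}:=z_ip_{iw}$. The two definitions agree on the spine.
\end{itemize}
There are fewer than $4n^2$ of them, and
\begin{equation}\label{qsum}
q^+_{ij}+q^-_{ij}=p_{ij}z^{\min(i,j)}.
\end{equation}
For a module $S$, let $G(S)$ be the set of short paths $\pi$ with $S\pi\neq0$.

Let $N$ be the ideal generated by the oriented cycles at $+$ and $-$, and by the products of two oriented cycles
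at a common vertex of the spine. The algebra $\Pi/N$ plays the role of the minimal factor algebra in \cite{K}.
It is graded by path length.
\begin{lemma}\label{span}
The ideal $N$ annihilates every brick.Each component $e_v(\Pi/N)_te_w$ of fixed degree $t$ is zero, or is spanned by a single short path, or is spanned by
$q^+_{ij}$, $q^-_{ij}$ and $r_{ij}=q^+_{ij}+q^-_{ij}$ with $\min(i,j)=1$.
\end{lemma}
\begin{proof}
A root has coefficient at most one at $\pm$ and at most two on the spine.
Since the radical acts nilpotently, the first assertion follows.

A path from $i$ to $j$ inside the spine equals $p_{ij}z^k$ for some $k$, and $z^2\in N$.
A path from $i$ to $j$ which leaves the spine equals $p_{i1}yp_{1j}$, where $y$ is a product of cycles $x_\pm$ and $z_1$
involving some $x_\pm$. Modulo $N$ it is zero or $q^\pm_{ij}$.
The degrees of $p_{ij}$, $r_{ij}$ and $q^\pm_{ij}$ are $|i-j|$, $|i-j|+2$ and $i+j$.
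With \eqref{qsum}, this settles the components on the spine.
The others follow from
$a_\sigma x_\sigma=0=x_\sigma b_\sigma$, $a_\sigma x_{-\sigma}=a_\sigma z_1$ and $x_{-\sigma}b_\sigma=z_1b_\sigma$.
\end{proof}

\subsection{Test bricks}
\begin{definition}\label{test}
The set $\T$ of {\bf test bricks} consists of the following modules. All actions of arrows on basis vectors which are not
mentioned are zero, and the vectors $t_k$ and $s_k$ lie at the vertex $k$.
\begin{enumerate}[{\rm (1)}]
\item $P_{vw}$, for vertices $v,w$, is the uniserial module which runs along $p_{vw}$.
\item $Q_{ij}$, for $i\neq j$ on the spine, has basis $t_1,\dots,t_i$, $f_+$, $f_-$, $s_1,\dots,s_j$, and
\[t_{k+1}d_k=t_k,\quad t_1b_\pm=f_\pm,\quad f_\pm a_\pm=\pm s_1,\quad s_ku_k=s_{k+1}.\]
\item $Z^\sigma_\omega$ is defined for a word $\omega=\omega_1\cdots\omega_\ell$ in the letters $\to$ and $\leftarrow$,
with $1\leq\ell\leq m-1$. It has basis $t_1,\dots,t_\ell,s_1,\dots,s_\ell$, together with $f$, $g$, $h$ at the vertices
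$\sigma$, $-\sigma$, $\ell+1$. We set
\[t_1b_{-\sigma}=g,\quad ga_{-\sigma}=s_1,\quad t_\ell u_\ell=h,\quad hd_\ell=s_\ell.\]
We set $fa_\sigma=t_1$ if $\omega_1$ is $\to$, and $s_1b_\sigma=f$ if $\omega_1$ is $\leftarrow$. For $2\leq k\leq\ell$ we set
\begin{align*}
t_{k-1}u_{k-1}&=t_k,& s_{k-1}u_{k-1}&=s_k,& t_kd_{k-1}&=s_{k-1}&&\text{if $\omega_k$ is $\to$},\\
t_kd_{k-1}&=t_{k-1},& s_kd_{k-1}&=s_{k-1},& t_{k-1}u_{k-1}&=s_k&&\text{if $\omega_k$ is $\leftarrow$}.
\end{align*}
\end{enumerate}
\end{definition}
The relations of $\Pi$ hold: $z$ acts as zero in (1) and (2), while in (3) we have $t_kz=s_k$ and $x_\sigma$ acts as zero.
Each of these modules can be graded so that the arrows have degree one.

They are indeed bricks. This is clear for $P_{vw}$. The module $Q_{ij}$ is generated by $t_i$.
If $i>j$, this vector spans $Q_{ij}e_i$. If $i<j$, then $t_iu_i=0\neq s_iu_i$, so an endomorphism sends $t_i$ to a multiple of itself.
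An endomorphism of $Z^\sigma_\omega$ acts at the vertices $1,\dots,\ell$ as $\lambda+\mu z$, with $\lambda$ and $\mu$
independent of the vertex. The arrow at $\sigma$ forces $\mu=0$, and then the endomorphism is $\lambda$.
We record that
\begin{equation}\label{count}
\#\T=n^2+(n-2)(n-3)+2^{n-1}-4.
\end{equation}

The sets $G(T)$ can be read off from the definition.
\begin{itemize}
\item $G(P_{vw})$ consists of the subpaths of $p_{vw}$.
\item $G(Q_{ij})$ consists of the subpaths of $p_{i\pm}$ and $p_{\pm j}$, and the $q^\pm_{i'j'}$ with $i'\leq i$ and $j'\leq j$.
\item Regard $\omega$ as an orientation of the line with vertices $\sigma,1,\dots,\ell$.
Then $r_{vw}\in G(Z^\sigma_\omega)$ if and only if $v$ and $w$ lie on this line and it is directed from $v$ to $w$.
No $q^\sigma_{ij}$ occurs, and $q^{-\sigma}_{ij}$ occurs if and only if $\min(i,j)=1$ and $r_{ij}$ occurs.
A path $p_{vw}$ occurs if and only if it can be traced from one basis vector to another.
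\end{itemize}

We shall use two further observations. First, exchanging $a_\sigma$ with $b_\sigma$ and $u_i$ with $d_i$ gives a duality of $\mod\Pi$.
It preserves forcing. It sends $P_{vw}$ to $P_{wv}$ and $Q_{ij}$ to $Q_{ji}$, and it reverses each letter of the word of $Z^\sigma_\omega$.
Second, let $\ell\geq2$ and $\omega'=\omega_1\cdots\omega_{\ell-1}$. If $\omega_\ell$ is $\to$, then
\begin{equation}\label{prefix}
Z^\sigma_\omega/\langle s_\ell,h\rangle\simeq Z^\sigma_{\omega'}.
\end{equation}
If $\omega_\ell$ is $\leftarrow$, then dually $Z^\sigma_{\omega'}$ is a submodule of $Z^\sigma_\omega$.

\subsection{Test bricks below a brick}
\begin{lemma}\label{word}
Let $S$ be a brick with $Sz\neq0$, and let $\ell$ be maximal with $Sz_\ell\neq0$.
\begin{enumerate}[{\rm (1)}]
\item For each $2\leq k\leq\ell$, exactly one of $r_{k-1,k}$ and $r_{k,k-1}$ belongs to $G(S)$.
\item Exactly one of $r_{+1}$, $r_{1+}$, $r_{-1}$ and $r_{1-}$ belongs to $G(S)$.
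\end{enumerate}
These paths determine a sign $\sigma$ and an orientation $\omega$ of the line $\sigma,1,\dots,\ell$,
which we call the {\bf sign} and the {\bf word} of $S$.
Moreover $Sx_\sigma=0$, and $Z^\sigma_\omega$ is a subquotient of $S$.
\end{lemma}
\begin{proof}
For $k\leq\ell$, the element $z_k+\dots+z_m$ acts on $S$ as a nonzero nilpotent linear map.
So it does not commute with all arrows. For $k\geq2$ this means that $r_{k-1,k}$ or $r_{k,k-1}$ acts nontrivially.
For $k=1$ it means that $r_{\sigma1}$ or $r_{1\sigma}$ does, for some $\sigma$.

It follows that $Sz_k\neq0$ for all $k\leq\ell$. Thus $Se_k$ is free of rank one over $K[z]/(z^2)$.
For $2\leq k\leq\ell$, the arrows $u_{k-1}$ and $d_{k-1}$ act as $K[z]$-linear maps with composite $z$.
Hence exactly one of them is bijective, and the other is $z$ times its inverse. This proves (1).

Every oriented cycle at $1$ acts on $Se_1$ as a multiple of $z_1$.
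So if $Sx_\rho\neq0$ for a sign $\rho$, then $z_1$ acts as a multiple of $x_\rho$, and both $r_{\rho1}$ and $r_{1\rho}$ act as zero.
Therefore $Sx_\sigma=0$. Then $x_{-\sigma}$ acts as $z_1$, which excludes $r_{-\sigma,1}$ and $r_{1,-\sigma}$.
Since $\dim Se_\sigma=1$ and $b_\sigma a_\sigma$ acts as zero, only one of $a_\sigma$ and $b_\sigma$ acts nontrivially. This proves (2).

Choose $t_1$ spanning the image of $a_\sigma$ if $\omega_1$ is $\to$, and spanning the kernel of $b_\sigma$ on $Se_1$ otherwise.
Then $t_1z\neq0$. Transport $t_1$ along the bijective arrows to obtain $t_2,\dots,t_\ell$.
Put $s_k=t_kz$, $g=t_1b_{-\sigma}$ and $h=t_\ell u_\ell$, and define $f$ by $fa_\sigma=t_1$ or by $f=s_1b_\sigma$.
As $Sz_j=0$ for $j>\ell$, the vectors $hp_{\ell+1,j}$ with $j>\ell+1$ span a submodule $S''$, and $s_\ell u_\ell=0$.
Together with the vectors just chosen, $S''$ spans a submodule $S'$ with $S'/S''\simeq Z^\sigma_\omega$.
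\end{proof}

For a test brick $T$ and a brick $S$, we write $T\leq S$ if $G(T)\subset G(S)$, and we put
\[\T(S):=\{T\in\T\mid T\leq S\}.\]
If $S'$ is a subquotient of $S$, then $\T(S')\subset\T(S)$.
\begin{lemma}\label{order}
Let $S$ be a brick.
\begin{enumerate}[{\rm (1)}]
\item $P_{vw}\leq S$ if and only if $p_{vw}\in G(S)$.
\item $Q_{ij}\leq S$ if and only if $q^+_{ij},q^-_{ij}\in G(S)$. In this case $Sz=0$.
\item $Z^\sigma_\omega\leq S$ if and only if $Sz\neq0$, the sign of $S$ is $\sigma$, and the word of $S$ begins with $\omega$.
\item If $T\in\T(S)$, then $\dim T\leq\dim S$.
\end{enumerate}
In particular, $\leq$ is a partial order on $\T$.
\end{lemma}
\begin{proof}
The equivalences in (1) and (2) hold because every member of $G(P_{vw})$ is a subpath of $p_{vw}$,
and every member of $G(Q_{ij})$ is a subpath of $q^+_{ij}$ or $q^-_{ij}$.
In (2) both $x_+$ and $x_-$ act nontrivially, so $Sz=0$ by Lemma~\ref{word}.
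Assertion (3) follows from Lemma~\ref{word} and \eqref{prefix}.
For (4), note that $\dim Te_k=2$ only if one of the cycles $q^+_{kk}$ and $r_{kk}$ belongs to $G(T)$.
A nontrivial action of this cycle on $S$ gives $\dim Se_k=2$. Also $Te_v\neq0$ gives $p_{vv}\in G(S)$.
\end{proof}
\begin{lemma}\label{union}
For a zigzag $(M;U,V)$, we have $G(M)=G(U)\cup G(V)$ and $\T(M)=\T(U)\cup\T(V)$.
\end{lemma}
\begin{proof}
The first equality follows from Lemma~\ref{amalgam}, and it gives $\T(U)\cup\T(V)\subset\T(M)$.
Let $T\leq M$. Put $\pi=p_{vw}$, $q^+_{ij}$ or $r_{\ell\ell}=z_\ell$, according as $T$ is $P_{vw}$, $Q_{ij}$
or $Z^\sigma_\omega$ with $\omega$ of length $\ell$. We may assume that $\pi\in G(U)$, and we show that $T\leq U$.

The first case is Lemma~\ref{order}\,(1).
In the second, $z$ annihilates $M$ and hence $U$. So $q^-_{ij}\in G(U)$ by \eqref{qsum}.
In the third, the word of $U$ has length at least $\ell$.
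Since $G(U)\subset G(M)$, the uniqueness in Lemma~\ref{word} shows that $U$ and $M$ have the same sign and the same first $\ell$ letters.
Now Lemma~\ref{order}\,(3) applies.
\end{proof}

\section{Reduction to test bricks and its applications}\label{sec:red}

\subsection{Bricks which are not apexes}
\begin{proposition}\label{apex}
A brick is the apex of some zigzag if and only if it is not a test brick.
\end{proposition}
\begin{proof}
If a test brick $T$ were the apex of $(T;U,V)$, then Lemma~\ref{union} would give $T\leq U$ or $T\leq V$.
This contradicts Lemma~\ref{order}\,(4). It therefore suffices to show that at most $\#\T$ shards are not walls of apexes.

Take the simple roots $\e_2+\e_1$ and $\e_{k+1}-\e_k$ $(1\leq k<n)$ in $\mathbb{R}^n$.
Put $\e_{-k}=-\e_k$ and $\theta_k=\theta(\e_k)$. The positive roots are $\e_j-\e_i$ with $0<|i|<j$.
On the hyperplane of such a root we write $c=\theta_i=\theta_j$.
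Let $L$ be the set of signed indices $k$ for which $\e_j-\e_k$ and $\e_k-\e_i$ are positive roots. Then
\[L=\begin{cases}\{|i|+1,\dots,j-1\}&\text{if $i>0$ or $i=-1$},\\
\{\pm1,\dots,\pm(s-1)\}\cup\{s+1,\dots,j-1\}&\text{if $i=-s\leq-2$}.\end{cases}\]
A shard in this hyperplane is determined by the signs $\sg(k)$ of $\theta_k-c$, $k\in L$, on its relative interior.
It is the wall of an apex in each of the following two situations.
\begin{enumerate}[(a)]
\item There are $k,k'\in L$ with $|k|\neq|k'|$ and $\sg(k)\neq\sg(k')$, and the shard contains a point $\theta$ with
$\theta_k=\theta_{k'}=c\neq0$ which is otherwise generic.
\item We have $i=-2$ and $\sg(1)=\sg(-1)$.
\end{enumerate}
For (a), we may assume that $\e_{k'}-\e_k$ is positive. Then $\Phi_\theta$ is of type $A_3$ with simple roots
$\alpha=\e_k-\e_i$, $\beta=\e_{k'}-\e_k$ and $\gamma=\e_j-\e_{k'}$.
On the shard, $\alpha$ and $\gamma$ take the values $\theta_k-c$ and $c-\theta_{k'}$, which have the same sign.
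So near $\theta$ the shard is $\Sigma_M$.
For (b), take $\theta$ in the shard with $\theta_1=c=0$ and otherwise generic.
Then $\Phi_\theta$ is of type $A_3$ with simple roots $\alpha=\e_2+\e_1$, $\beta=\e_j-\e_2$ and $\gamma=\e_2-\e_1$.
On the shard, $\alpha$ and $\gamma$ take the values $\theta_1-c$ and $\theta_{-1}-c$, and we conclude in the same way.

We now count the shards to which neither (a) nor (b) applies.

\emph{Case 1: $i>0$ or $i=-1$.} The coordinates $\theta_k$, $k\in L$, and $c$ are independent.
So (a) applies unless $\sg$ is constant. There are $\binom n2+n-1$ such roots, and $L$ is empty for the $n$ simple ones.
This leaves at most $n^2-2$ shards.

\emph{Case 2: $i=-s\leq-2$, and $\sg(k)=\sg(-k)$ for some $0<k<s$.} If $s=2$, then (b) applies, so let $s\geq3$.
We have $|\theta_k|<|c|$ on the relative interior. Replacing $\theta$ by $-\theta$ if necessary, assume that $c>0$ there,
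so that $\sg(\pm k)=-$. Suppose that $\sg(k')=+$ for some $k'\in L$.
If $-k'\in L$, then $\sg(-k')=-$, because $c>0$. So the equalities $\theta_k=\theta_{k'}=c>0$ are compatible with all other
inequalities, and (a) applies. Hence only the two constant sign functions remain for each pair $3\leq s<j\leq n$.
This leaves at most $(n-2)(n-3)$ shards.

\emph{Case 3: $i=-s\leq-2$, and $\sg(k)\neq\sg(-k)$ for all $0<k<s$.}
These conditions say that $|\theta_k|>|c|$ with a prescribed sign of $\theta_k$, and $c$ takes both signs.
Suppose that $j>s+1$. Put $k'=s+1$, and choose $k=\pm1$ with $\sg(k)\neq\sg(k')$.
Taking $c$ of sign $\sg(k)$ and $\theta_k=\theta_{k'}=c$, we see that (a) applies.
So only $j=s+1$ remains, which leaves at most $\sum_{s=2}^{n-1}2^{s-1}=2^{n-1}-2$ shards.

By \eqref{count}, the three bounds add up to $\#\T$.
\end{proof}
\begin{corollary}\label{generate}
For every brick $S$, we have $G(S)=\bigcup_{T\in\T(S)}G(T)$.
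\end{corollary}
\begin{proof}
This is trivial for test bricks. In general, use induction on $\dim S$, with Proposition~\ref{apex} and Lemma~\ref{union}.
\end{proof}

\subsection{A proof of Main Theorem \ref{mt2}}
It remains to compare the order on $\T$ with forcing.
\begin{lemma}\label{descend}
Let $T'<T$ in $\T$. Then $T'\leq S$ for some brick $S\neq T$ which forces $T$.
\end{lemma}
\begin{proof}
We find submodules $A\subset T$ satisfying the hypotheses of Lemma~\ref{cut}, and take $S=A$ or $S=T/A$.
We may replace the pair $(T',T)$ by its dual.

\emph{Case 1: $T=P_{vw}$.} Take for $A$ the radical or the socle.

\emph{Case 2: $T=Q_{ij}$.} By duality, let $i<j$. We use the following pairs $(A,T/A)$:
\[(Q_{i'j},\,P_{i,i'+1})\ \ (i'<i),\qquad(P_{j'+1,j},\,Q_{ij'})\ \ (j'<j,\ j'\neq i),\qquad(P_{\sigma j},\,P_{i,-\sigma}).\]
In the first and the third pair, the top of $A$ is not a composition factor of $T/A$.
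In the second, the generator of $A$ is annihilated by $d_{j'}$, whereas no nonzero vector of $Q_{ij'}e_{j'+1}$ is.
So $\Hom(A,T/A)=0$ in each case.
By Lemma~\ref{order}, $T'$ is some $Q_{i'j'}$ with $i'\leq i$ and $j'\leq j$, or is uniserial along a subpath of $p_{i\pm}$ or $p_{\pm j}$.
Each of these lies below one of the bricks displayed.

\emph{Case 3: $T=Z^\sigma_\omega$.} We use the following submodules, each of which is a brick:
\begin{align*}
A_k&=\langle s_k,\dots,s_\ell\rangle&&\text{if $\omega_k$ is $\to$},\\
A'&=\langle s_\ell,h\rangle&&\text{if $\omega_\ell$ is $\to$},\\
A''&=\langle g,s_1,\dots,s_\ell,h\rangle&&\text{if $\omega_1$ is $\to$}.
\end{align*}
In each case the dimension vector of the quotient is a root.
A map $A\to T/A$ sends each $s_i\in A$ to $\lambda t_i$, with $\lambda$ independent of $i$.
It annihilates $g$ and $h$ if they lie in $A$, since $T/A$ vanishes at their vertices.
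For $A_k$ we get $\lambda=0$ from $s_\ell u_\ell=0\neq t_\ell u_\ell$.
For $A'$ and $A''$ we get it from $s_\ell=hd_\ell$. So $\Hom(A,T/A)=0$.

By Lemma~\ref{order}, $T'$ is either $Z^\sigma_{\omega'}$ for a proper initial segment $\omega'$ of $\omega$, or some $P_{vw}$.
In the first case we may assume that $\omega_\ell$ is $\to$, and then $T'\leq T/A'$ by \eqref{prefix}.
In the second case, follow a basis vector along $p_{vw}$. There are two possibilities.
\begin{itemize}
\item The walk steps directly from some $t_i$ to $s_{i\pm1}$.
By duality we may assume that this step is $t_kd_{k-1}=s_{k-1}$, so that $\omega_k$ is $\to$.
As $p_{vw}$ does not turn back, the walk avoids $A_k$. Hence $T'\leq T/A_k$.
\item There is no such step. As $p_{vw}$ does not turn back, the walk avoids all $s_i$ or avoids all $t_i$.
By duality we may assume that $\omega_1$ is $\to$.
The walk then survives in $T/A_1$ or stays in $A''$. Hence $T'\leq T/A_1$ or $T'\leq A''$.\qedhere
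\end{itemize}
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt2}]
For an order ideal $\calS$ of $\T$, put
\[\B_\calS:=\{S\mid S\text{ is a brick with }\T(S)\subset\calS\}.\]
Then $\B_\calS\cap\T=\calS$. A brick forcing a member of $\B_\calS$ is a subquotient of it, and so belongs to $\B_\calS$.
By Theorem~\ref{labels}\,(2), we have $\B_\calS=\B(\Theta_\calS)$ for a unique congruence $\Theta_\calS$.
It is Hasse-regular by Lemma~\ref{union} and Proposition~\ref{criterion}.

Conversely, let $\Theta$ be Hasse-regular, and put $\calS=\B(\Theta)\cap\T$. We show by induction on $\dim S$ that
\[S\in\B(\Theta)\iff\T(S)\subset\calS\]
for every brick $S$. This proves that $\calS$ is an order ideal and that $\Theta=\Theta_\calS$.

If $S\notin\T$, there is a zigzag $(S;U,V)$ by Proposition~\ref{apex}.
By Lemma~\ref{amalgam} and Proposition~\ref{criterion}, $S\in\B(\Theta)$ if and only if $U,V\in\B(\Theta)$.
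We conclude by induction and Lemma~\ref{union}.

If $S\in\T$, the implication from right to left holds because $S\in\T(S)$.
Let $S\in\B(\Theta)$ and $T'<S$ in $\T$. By Lemma~\ref{descend}, $T'\leq S'$ for a smaller brick $S'$ which forces $S$.
Then $S'\in\B(\Theta)$, and $T'\in\calS$ by induction.
\end{proof}

\subsection{A proof of Main Theorem \ref{mt3}}
\begin{lemma}\label{ann}
Let $\calS\subset\T$. The common annihilator of the members of $\calS$ is spanned by $N$ and the short paths outside $G(\calS)$.
\end{lemma}
\begin{proof}
Test bricks are graded, so their annihilators are graded ideals containing $N$.
We may thus work in a single component $e_v(\Pi/N)_te_w$.
By Lemma~\ref{span}, only a two dimensional component containing $q^+_{ij}$, $q^-_{ij}$ and $r_{ij}$ needs attention.
Each test brick is annihilated by one of $x_+$, $x_-$ and $z$, and hence by one of these three paths.
So its annihilator meets the component in the whole component or in the line spanned by one of the three.
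Any intersection of such subspaces is spanned by those of the three paths which it contains.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt3}]
Let $\calS$ be saturated, and let $I$ be generated by the short paths outside $G(\calS)$.
A brick $S$ is annihilated by $I$ if and only if $G(S)\subset G(\calS)$.
By Corollary~\ref{generate} and saturation, this holds if and only if $\T(S)\subset\calS$. Hence $\Theta_\calS=\Theta_I$.

Conversely, suppose that $\Theta_\calS=\Theta_J$ for an ideal $J$. Then $\calS$ is the set of test bricks annihilated by $J$.
Let $T\in\T$ satisfy $G(T)\subset G(\calS)$. By Lemma~\ref{ann}, the common annihilator of $\calS$ annihilates $T$.
It contains $J$, so $T\in\calS$.
\end{proof}

\begin{corollary}\label{numbers}
The Weyl group of type $D_n$ has at least $2^{2^{n-2}}$ Hasse-regular congruences and at most $2^{4n^2}$ algebraic ones.
\end{corollary}
\begin{proof}
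The $2^{n-2}$ bricks $Z^\sigma_\omega$ with $\omega$ of length $m-1$ are maximal in $\T$, by Lemma~\ref{order}\,(3).
Removing any set of them leaves an order ideal.
A saturated set $\calS$ is determined by $G(\calS)$, and there are fewer than $4n^2$ short paths.
\end{proof}

\section{Types $D_4$, $D_5$ and $E$}
We finish with the proof of Main Theorem~\ref{mt1}.
\begin{proposition}\label{D4}
In type $D_4$, every Hasse-regular congruence is algebraic.
\end{proposition}
\begin{proof}
By Main Theorems~\ref{mt2} and~\ref{mt3}, we must show that every order ideal of $\T$ is saturated.
It suffices to find, for each $T\in\T$, a path $\pi\in G(T)$ such that $\pi\in G(T')$ implies $T\leq T'$ for $T'\in\T$.
We use Lemma~\ref{order}, with $m=2$. For $P_{vw}$ take $p_{vw}$.
For $Z^\sigma_\to$ and $Z^\sigma_\leftarrow$ take $r_{\sigma1}$ and $r_{1\sigma}$.
For $Q_{12}$ and $Q_{21}$ take $q^+_{12}$ and $q^+_{21}$. Here $q^-_{12}=-q^+_{12}$ and $q^-_{21}=-q^+_{21}$, because $z_2=0$.
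\end{proof}

\begin{proposition}\label{D5}
In type $D_n$ with $n\geq5$, there is a Hasse-regular congruence which contracts no simple module and is not algebraic.
\end{proposition}
\begin{proof}
Consider the following test bricks, displayed by their radical layers:
\[Z^+_{\to\to}=\begin{smallmatrix}&+&&\\&1&&\\-&&2&\\&1&&3\\&&2&\end{smallmatrix},\qquad
Z^-_{\to\to}=\begin{smallmatrix}&-&&\\&1&&\\+&&2&\\&1&&3\\&&2&\end{smallmatrix},\qquad
Q_{12}=\begin{smallmatrix}&1&&\\+&&-&\\&1&&\\&&2&\end{smallmatrix}.\]
Let $\calS$ be the order ideal generated by the first two and the simple modules.
We have $q^{-\sigma}_{12}\in G(Z^\sigma_{\to\to})$ and $q^\sigma_{12}\notin G(Z^\sigma_{\to\to})$ for both signs.
The second statement gives $Q_{12}\notin\calS$.
The first gives $G(Q_{12})\subset G(\calS)$, since every member of $G(Q_{12})$ is a subpath of $q^+_{12}$ or $q^-_{12}$.
So $\calS$ is not saturated, and $\Theta_\calS$ has the required properties.
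\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt1}]
Types $A_n$ and $D_n$ are covered by Theorem~\ref{typeA} and Propositions~\ref{D4} and~\ref{D5}.
Let the type be $E_n$ with $n=6,7,8$. Choose a subdiagram of type $D_5$, with preprojective algebra $\Pi'$ and Weyl group $W'$.
Let $\Theta'$ be a congruence of $W'$ as in Proposition~\ref{D5}.
The factor algebra of $\Pi$ by the arrows outside the subdiagram is $\Pi'\times K^{n-5}$. So we have surjective lattice homomorphisms
\[W\longrightarrow W'\times\{0<1\}^{n-5}\longrightarrow(W'/\Theta')\times\{0<1\}^{n-5}.\]
The last lattice is Hasse-regular of degree $n$. Let $\Theta$ be the kernel of the composite.
By Theorem~\ref{labels}\,(3), a brick over $\Pi'$ belongs to $\B(\Theta)$ if and only if it belongs to $\B(\Theta')$.
If $\Theta=\Theta_I$, then $\Theta'$ would be the algebraic congruence given by the image of $I$ in $\Pi'$.
Hence $\Theta$ is not algebraic.
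\end{proof}

\end{document}
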